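\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\oV}{\overline V}

\begin{document}

\title{Maximal linear groups of any order induced on $p$-groups of small class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a maximal subgroup of $\GL(d,p)$ not containing $\SL(d,p)$. When $p>3$ and $|H|\ge p^{3d+1}$, Bamberg, Glasby, Morgan and Niemeyer found a $p$-group $G$ of exponent $p$, class at most $4$ and order at most $p^{d^4/2}$ whose automorphisms induce $H$ on $G/\Phi(G)$. We remove the condition on $|H|$. The same conclusion holds for all but finitely many pairs $(d,p)$ with $d\ge3$, and, apart from the exponent, it extends to $p=2,3$. Class $5$ suffices for all $d\ge3$ and $p\ge11$, and class $6$ for $p=5,7$.
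\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a finite $d$-generator $p$-group $G$ induce a linear group $A(G)\le\GL(d,p)$ on $G/\Phi(G)$. In the asymptotic sense of Helleloid and Martin~\cite{HM}, this group is nearly always trivial. Yet Bryant and Kov\'acs~\cite{BK} showed that, for $d>1$, every subgroup $H$ of $\GL(d,p)$ has the form $A(G)$. How complicated must $G$ be?

Bamberg, Glasby, Morgan and Niemeyer~\cite{BGMN} considered the maximal subgroups $H$ that do not contain $\SL(d,p)$. Assuming that $p>3$ and $|H|\ge p^{3d+1}$, they obtained a group $G$ of exponent $p$, class at most $4$ and order at most $p^{d^4/2}$. Their method omits the Aschbacher classes $\C_6$ and $\C_9$. They asked what nilpotency class these require, and what happens when $p=2$. Bamberg, Freedman and Morgan~\cite{BFM} and Freedman~\cite{F} later treated the normalisers of exceptional Chevalley groups acting on their minimal modules. We know of no earlier bound, independent of $d$ and $p$, that covers $\C_6$ or $\C_9$.

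To state our results, put $G_0=G$ and $G_k=[G_{k-1},G]G_{k-1}^p$. The \emph{lower $p$-length} of $G$ is the least $n$ with $G_n=1$. It bounds the class, and equals it when $G$ has exponent $p$.

\begin{mthm}\label{T1}
The following holds for all but finitely many pairs $(d,p)$ with $d\ge3$ and $p$ prime. Every maximal subgroup of $\GL(d,p)$ not containing $\SL(d,p)$ equals $A(G)$ for some $d$-generator $p$-group $G$ of lower $p$-length at most $4$ and order at most $p^{d^4/2}$. If $p>3$, then $G$ can be chosen of exponent $p$.
\end{mthm}

The theorem is false for $d=2$ (Remark~\ref{R:two}). We do not determine the finite set of excluded pairs, but our second result covers those with $p>3$. It also applies to more subgroups. Call $H$ \emph{extremal} if it is maximal among the subgroups of $\GL(d,p)$ not containing $\SL(d,p)$, and write $Z$ for the group of scalars.

\begin{mthm}\label{T2}
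Let $p>3$ and $d>1$, and let $H$ be an extremal subgroup of $\GL(d,p)$. If $(d,p)=(2,5)$, assume that $H/Z\not\cong\mathsf S_4$. Then $H=A(G)$ for a $d$-generator group $G$ of exponent $p$, class at most $n$ and order at most $p^{d^n/2}$, where
\[
n=\begin{cases}5&\text{if $d\ge3$ and $p\ge11$,}\\
6&\text{if $d\ge3$ and $p\in\{5,7\}$,}\\
8&\text{if $d=2$.}\end{cases}
\]
The bound $5$ on the class is best possible for each $d=2^m\ge4$, as is the bound $8$ for $d=2$.
\end{mthm}

Applying~\cite{BK} to the finitely many remaining pairs, we obtain absolute bounds on the class of $G$ and on $(\log_p|G|)/d^4$, valid for every prime and every maximal subgroup not containing $\SL(d,p)$. Both theorems depend on the classification of finite simple groups.

\subsection{Strategy and outline}
As in~\cite{BK,BGMN}, we seek an $H$-submodule of a Lie power of the natural module that is not $\SL(d,p)$-invariant; see \S\ref{S2}. Guralnick and Tiep~\cite{GT1,GT2} have deep results on reducibility in small tensor powers, but these do not apply directly. The symmetric powers treated in~\cite{GT2} are absent from the relevant Lie powers, and a submodule over $\overline{\F}_p$ need not be defined over $\F_p$. Lemma~\ref{L:Cas} overcomes both difficulties.

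The classification results we use are stated in \S\ref{S4}, and the Aschbacher classes are examined in \S\ref{S5}. For $\C_9$ in large dimension we adopt the method of~\cite{GT2}, which is to find a small submodule for a large subgroup. The papers~\cite{MMT,MRT} study closely related irreducibility problems. The theorems are proved in \S\ref{S6}, and \S\ref{S7} lists some questions.

\subsection*{Notation}
We write $V=\F_p^d$ and $\oV=V\otimes\overline{\F}_p$. The tensor, alternating and Lie powers of $V$ are $T^nV$, $A^nV$ and $L^nV\le T^nV$. Lie brackets are left-normed. The Schur module of a partition $\lambda$ is $V_\lambda$, so $V_{(n)}$ is the $n$th symmetric power. We always assume that $d\ge3$ or $p>3$. Then $\SL(V)$ is perfect, and so extremal subgroups contain $Z$.

\section{Quotients of universal groups}\label{S2}

Let $B$ be the free Burnside group of rank $d$ and exponent $p$, and put $B^{[n]}=\gamma_n(B)/\gamma_{n+1}(B)$. This $\GL(V)$-module is a quotient $L^nV/J_n$. By a theorem of Sanov~\cite{San} (see also~\cite{Wall}), for $n\le2p-2$ the space $J_n$ is spanned by the linearised $(p-1)$-Engel words
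\[
\sum_{\sigma\in\mathsf S_p}u_{1\sigma}\otimes\cdots\otimes u_{p\sigma},
\]
where the $u_i$ are homogeneous Lie elements of total degree $n$. Hence $J_n=0$ for $n<p$, while $J_p$ and $J_{p+1}$ are quotients of $V_{(p)}$ and $V_{(p-1)}\otimes A^2V$, respectively.

Say that $H$ is \emph{visible} in a $\GL(V)$-module $X$ if some $H$-submodule of $X$ is not $\SL(V)$-invariant. This holds whenever $H$ is visible in a $\GL(V)$-section of $X$. Let $c(H)$ be the least class of a $d$-generator group $G$ of exponent $p$ with $A(G)=H$, or $\infty$ if there is none.

\begin{lemma}\label{L:red}
Let $H$ be extremal and $n\ge2$.
\begin{enumerate}
\item If $H$ is visible in $B^{[n]}$, then $c(H)\le n$.
\item If $H$ is visible in $L^nV$, then $H=A(G)$ for some $d$-generator $p$-group $G$ of lower $p$-length $n$ with $\log_p|G|\le\sum_{k\le n}(n+1-k)\dim L^kV$.
\end{enumerate}
\end{lemma}

\begin{proof}
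The stabiliser of a submodule witnessing visibility contains $H$ but not $\SL(V)$, so it equals $H$. Part (1) now follows from \cite[Theorem 2.2]{BGMN}, which says that $A(B/M)$ is the stabiliser of $M/\gamma_{n+1}(B)$ whenever $\gamma_{n+1}(B)\le M<\gamma_n(B)$. The same holds for the free group $F$ of rank $d$ and $F_n\le M<F_{n-1}$. Moreover, $F_{n-1}/F_n$ has dimension $\sum_{k\le n}\dim L^kV$ and contains $L^nV$; see~\cite{BK,HM}. This gives (2).
\end{proof}

Witt's formula for $\dim L^kV$ shows that a $d$-generator group $G$ of exponent $p$ and class at most $n$ satisfies
\begin{equation}\label{E:order}
|G|\le p^{d^n/2}\qquad\text{for $n\ge4$.}
\end{equation}
Our lower bounds come from the next lemma.

\begin{lemma}\label{L:low}
Let $n<p$, and let $H<\GL(V)$ contain a scalar $\zeta$ of order at least $n$. If all $H$-submodules of $L^2V,\dots,L^nV$ are $\GL(V)$-invariant, then $c(H)>n$.
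\end{lemma}

\begin{proof}
Suppose that $G$ has exponent $p$, class at most $n$, and $A(G)=H$. The Lazard correspondence gives an $\F_p$-Lie algebra $\mathfrak g$ with the same automorphisms. Lift $\zeta$ to an automorphism of order prime to $p$, and identify $V$ with an invariant complement to $[\mathfrak g,\mathfrak g]$. The image of $L^kV$ lies in the $\zeta^k$-eigenspace, and $\zeta,\dots,\zeta^n$ are distinct. Thus $\mathfrak g=\bigoplus_{k\le n}L^kV/I_k$, where $I_k$ is the kernel of $L^kV\to\gamma_k(\mathfrak g)/\gamma_{k+1}(\mathfrak g)$. Each $I_k$ is $H$-invariant, hence $\GL(V)$-invariant. This gives $A(G)=\GL(V)$, a contradiction.
\end{proof}

\section{Some representation theory of Lie powers}\label{S3}

We use standard facts from~\cite{Green,Reu}. Suppose that no hook length of $\lambda$ is divisible by $p$, as is the case if $|\lambda|<p$. Then $V_\lambda$ is zero, or is simple and projective among polynomial modules of degree $|\lambda|$. Its multiplicity in such a module can therefore be read off from the formal character. All partitions to which we apply this have $\lambda_i-\lambda_{i+1}<p$, so $\SL(V)$ is absolutely irreducible on $V_\lambda$.

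For $p>3$ we have
\[
L^2V=V_{(1,1)},\qquad L^3V\cong V_{(2,1)},\qquad L^4V\cong V_{(3,1)}\oplus V_{(2,1,1)}.
\]
The character of $L^nV$ contains $(n-1,1)$ once. That of $L^5V$ contains each partition of $5$ other than $(5)$ and $(1^5)$ once, and that of $L^6V$ contains $(4,1,1)$ twice. Also
\begin{equation}\label{E:six}
V_{(4)}\otimes A^2V\cong V_{(5,1)}\oplus V_{(4,1,1)}\qquad\text{for $p>3$.}
\end{equation}
Comparing with the description of $J_n$, we see that for every $p>3$, including $p=5$,
\begin{equation}\label{E:five}
V_{(3,2)}\text{ and }V_{(2,2,1)}\text{ are sections of }B^{[5]},\text{ and }V_{(4,1,1)}\text{ is a section of }B^{[6]}.
\end{equation}

The following lemma turns irreducibility over $\F_p$ into absolute irreducibility in a lower degree.

\begin{lemma}\label{L:Cas}
Let $d\ge3$, let $X=V_\mu\ne0$ with $|\mu|<p$, and let $Y$ be $V$ or $A^2V$. Suppose that $X\otimes Y=M_1\oplus\dots\oplus M_k$, where the $M_i$ are absolutely simple polynomial modules. If no two $M_i$ share an $H$-composition factor, then $H$ is absolutely irreducible on $X$.
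\end{lemma}

\begin{proof}
Extend scalars to $\overline{\F}_p$. The $M_i$ still share no composition factor, so every $H$-submodule of $X\otimes Y$ is the sum of its intersections with them. The matrix units $E_{ij}$ act on $X$ and $Y$ as derivations. The Casimir operator $\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}$ commutes with $\GL(\oV)$, so it is scalar on each $M_i$. It therefore preserves every $H$-submodule of $X\otimes Y$.

Let $U$ be an $H$-submodule of $X$. Then $\Omega$ preserves $U\otimes Y$. On $Y$, the operators $E_{ji}$ with $i\ne j$ are non-zero and have distinct non-zero weights. They are thus linearly independent modulo the span of the $E_{ii}$. It follows that $U$ is invariant under $E_{ij}$ for all $i\ne j$. As $|\mu|<p$, the transvection $1+aE_{ij}$ acts on $X$ as $\sum_{s<p}a^sE_{ij}^s/s!$. Hence $U$ is $\SL(\oV)$-invariant, and $U=0$ or $X$.
\end{proof}

For the rest of this section $p$ is arbitrary. Let $\Sigma V$ be the space of symmetric tensors in $T^2V$. It is the kernel of the bracket map $T^2V\to L^2V\cong A^2V$.

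\begin{lemma}\label{L:emb}
The $\GL(V)$-modules $A^2(A^2V)$ and $A^2(\Sigma V)$ embed in $L^4V$.
\end{lemma}

\begin{proof}
The first embedding is $s\wedge t\mapsto[s,t]$ for $s,t\in L^2V$. For the second, identify $A^2(\Sigma V)$ with the span $W$ of the tensors $w=s\otimes t-t\otimes s$, where $s,t\in\Sigma V$. Let $\mathsf S_4$ permute tensor positions. Expanding the bracket shows that the linear map $a\otimes c\otimes b\otimes e\mapsto[a,b,c,e]$ sends $s\otimes t$ to $2w(23)-w$. Thus $w\mapsto2w(23)-w$ is a homomorphism $W\to L^4V$.

Suppose that $w\in W$ and $w=2w(23)$. Applying $(23)$ gives $3w=0$. The permutation $(12)(34)$ fixes $w$ and negates $w(23)$, so $2w=0$ as well. Hence $w=0$.
\end{proof}

\begin{lemma}\label{L:sq}
Let $d\ge4$, and suppose that $H$ is not visible in $L^4V$. Then $H$ is absolutely irreducible on $A^2V$, and also on $\Sigma V$ if $p$ is odd.
\end{lemma}

\begin{proof}
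Let $X$ be one of these modules, so that $\SL(V)$ is absolutely irreducible on $X$. By Lemma~\ref{L:emb}, all $H$-submodules of $A^2X$ are $\SL(V)$-invariant. A subspace $U$ of $X$ is determined by $A^2U$ if $\dim U\ge2$, and by $U\wedge X$ if $\dim U=1$. Therefore $H$ is irreducible on $X$.

Suppose that $\mathrm{End}_H(X)$ contains a field $E$ of prime degree over $\F_p$. As $\dim X=d(d\pm1)/2$ is composite, $\dim_EX\ge2$. For $x\ne0$, the kernel of the $H$-map $A^2X\to A^2_EX$ contains $x\wedge y$ exactly when $y\in Ex$. So $\SL(V)$ permutes the $E$-lines of $X$. It then normalises $E$, which is the ring of endomorphisms preserving each such line. Being perfect, $\SL(V)$ centralises $E$, a contradiction.
\end{proof}

\begin{lemma}\label{L:size}
Let $d\ge2k$. A non-zero $\SL(V)$-submodule of $T^kV$ has dimension at least $\binom{d-k}{k}$, and it meets $T^kU$ non-trivially for some $k$-dimensional $U\le V$.
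\end{lemma}

\begin{proof}
Regard a non-zero element $t$ of the submodule as a multilinear form on $V^*$, and pick $f_i$ with $t(f_1,\dots,f_k)\ne0$. Choose independent vectors $e_1,\dots,e_{d-k}$ killed by every $f_i$, and let $\tau_{i,j}$ be the transvection $v\mapsto v+f_i(v)e_j$. For $j_1<\dots<j_k$,
\[
t\prod_{i=1}^k(\tau_{i,j_i}-1)=\sum_{\sigma\in\mathsf S_k}t(f_{1\sigma},\dots,f_{k\sigma})\,e_{j_{1\sigma}}\otimes\cdots\otimes e_{j_{k\sigma}},
\]
since each factor changes at least one position and no position can be changed twice. These $\binom{d-k}{k}$ tensors are non-zero and have disjoint supports.
\end{proof}

\begin{corollary}\label{C:small}
Let $d\ge8$. Each of the following implies that $H$ is visible in $L^4V$.
\begin{enumerate}
\item Some $K\le H$ preserves a subspace $Y\le T^2V$ of dimension $y\ge3$, where $|H:K|\,y^2<\binom{d-4}4$.
\item There is a non-zero $H$-submodule $X\le T^3V$ with $d\dim X<\binom{d-4}4$.
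\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:size}, it suffices to find a non-zero $H$-submodule of $L^4V$ of dimension less than $\binom{d-4}4$. In (1), either $Y\cap\Sigma V$ or the image of $Y$ in $A^2V$ has dimension at least $2$. Embed its alternating square in $L^4V$ by Lemma~\ref{L:emb}, and sum the $H$-translates.

In (2), take the image of $V\otimes X$ under the bracket map $\beta\colon T^4V\to L^4V$. To see that it is non-zero, consider the $\GL(V)$-module $\{t\in T^3V:\beta(V\otimes t)=0\}$. If this is non-zero, it contains some $0\ne t\in T^3U$ with $\dim U=3$. But for $v\notin U$, the terms of $\beta(v\otimes t)$ beginning with $v$ sum to $v\otimes t\ne0$.
\end{proof}

\section{Theorems of Aschbacher and of Guralnick and Tiep}\label{S4}

Let $H$ be extremal and $d\ge3$. By Aschbacher's Theorem (see~\cite{BHR,KL}), $H$ is one of the following. The class $\C_5$ is empty over $\F_p$.
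\begin{itemize}
\item The stabiliser of a subspace ($\C_1$), a direct sum decomposition ($\C_2$), an extension field ($\C_3$), a tensor decomposition ($\C_4,\C_7$), or, up to scalars, a non-degenerate form that is alternating or, for odd $p$, symmetric ($\C_8$).
\item The normaliser of $R=r^{1+2m}$, where $r$ is an odd prime dividing $p-1$, or of $R=4\circ2^{1+2m}$, where $r=2$ and $p\equiv1\pmod4$. Here $d=r^m$ and $H/Z\cong r^{2m}.\Sp(2m,r)$ ($\C_6$).
\item The normaliser of an absolutely irreducible quasisimple group $S$ for which $V$ is \emph{not self-dual} ($\C_9$). Here $|H:ZS|\le|\Out(S)|$.
\end{itemize}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{GT2}}]\label{T:sym}
Let $p>3$ and $d\ge3$. A finite subgroup of $\GL(\oV)$ that is irreducible on the fourth symmetric power has a normal subgroup $L$ of one of the following kinds:
\begin{enumerate}
\item a central quotient of $\SL(d,q)$, $\SU(d,q)$ or $\Sp(d,q)$, where $q$ is a power of $p$;
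\item $2.J_2$ with $d=6$, or $2.G_2(4)$ or $6.\Suz$ with $d=12$;
\item $3.\mathsf A_7$, with $d=3$ and $p=5$;
\item the Monster $\mathbb M$, with $p\in\{5,7\}$ and $d\ge196882$.
\end{enumerate}
\end{theorem}

In each case $L$ is irreducible on $\oV$, by \cite[\S2]{GT2}.

\begin{theorem}[{\cite[Theorem 1.6]{GT1}}]\label{T:cube}
Let $d\ge7$. Suppose that a finite subgroup of $\GL(d,\mathbb C)$ has an irreducible quasisimple normal subgroup $S$, and is irreducible on the three Schur modules of degree $3$. Then $(d,S)$ is $(12,6.\Suz)$ or $(18,3.J_3)$.
\end{theorem}

\begin{remark}\label{R:SL}
Let $d\ge3$ and let $q$ be a power of $p$. A subgroup of $\GL(d,p)$ that is a central quotient of $\SL(d,q)$ or $\SU(d,q)$ must be $\SL(d,p)$. Indeed, comparing Sylow $p$-subgroups gives $q=p$, and $|\mathrm{PSU}(d,p)|$ does not divide $|\GL(d,p)|$.
\end{remark}

\section{Extremal subgroups acting on Lie powers}\label{S5}

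In this section $H$ is extremal and $d\ge3$.

\subsection{The cases $\C_1$--$\C_4$, $\C_7$ and $\C_8$}
For $p>3$, these groups are shown in \cite[\S5]{BGMN} to be visible in some $L^nV$ with $2\le n\le4$, also when $d=2$. The next lemma includes the primes $2$ and $3$.

\begin{lemma}\label{L:geo}
Let $d\ge4$. Suppose that $H$ lies in one of these classes, or that it preserves a decomposition $\oV=V_1\otimes\dots\otimes V_k$, possibly permuting the factors, with $k\ge2$ and all $\dim V_i\ge2$. Then $H$ is visible in $L^4V$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:sq}. For $\C_1$ and $\C_3$ there is a submodule $0<U<\oV$, and one of $A^2U$ and $U\wedge\oV$ is proper and non-zero in $A^2\oV$. For a decomposition $V=\bigoplus V_i$, use $\bigoplus\Sigma V_i$ if $p$ is odd. If $p=2$, then $\dim V_i\ge2$ unless $H$ is reducible, and we use $\bigoplus A^2V_i$. A tensor decomposition gives the proper submodule $\bigotimes\Sigma V_i$ of $\Sigma\oV$ if $p$ is odd, and the proper quotient $\bigotimes A^2V_i$ of $A^2\oV$ if $p=2$. Finally, a form gives an invariant hyperplane of $A^2V$ or $\Sigma V$.
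\end{proof}

\subsection{The symplectic type $\C_6$ case}

\begin{lemma}\label{L:C6}
Let $H\in\C_6$. Then $H$ is visible in $L^4V$ if $r$ is odd, and in $B^{[5]}$ if $r=2$.
\end{lemma}

\begin{proof}
Note that $p>3$. For a $p'$-element $g$, let $\pi_k$ be the Brauer character of $V$ at $g^k$. The Brauer characters of $V_{(3,1)}$ and $V_{(2,2)}$ at $g$ are
\[
\tfrac18(\pi_1^4+2\pi_1^2\pi_2-\pi_2^2-2\pi_4)\quad\text{and}\quad\tfrac1{12}(\pi_1^4+3\pi_2^2-4\pi_1\pi_3).
\]

Let $r$ be odd. Realise $V$ as the space of functions on $\F_r^m$, and let $t\in H$ be the involution $f(x)\mapsto f(-x)$. It has trace $1$ and inverts $R/Z(R)$. Each $H$-conjugate of $t$ is a scalar multiple of an $R$-conjugate, and the scalar is $1$ by comparing traces. So $D=R\langle t\rangle$ is a normal $p'$-subgroup of $H$.

Now $Z(R)$ acts on $V_{(3,1)}$ by a non-trivial character. Exactly two simple $D$-modules lie over this character. They are defined over $\F_p$, have dimension $d$, and have character values $1$ and $-1$ at $t$, so each is $H$-stable. On $V_{(3,1)}$ the value at $t$ is $(1-d^2)/8$, whereas $\dim V_{(3,1)}/d=(d^2-1)(d+2)/8$. Thus both simple modules occur, and the two homogeneous components are proper $H$-submodules.

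Let $r=2$. On $V_{(2,2)}$, which has dimension $d^2(d^2-1)/12$, the group $Z(R)$ acts trivially and the other elements of $R$ have character $d^2/4$. The fixed space of $R$ therefore has dimension $(d^2-1)/3$, and $H$ is reducible on $V_{(2,2)}$. The summands of $V_{(2,2)}\otimes V=V_{(3,2)}\oplus V_{(2,2,1)}$ have different dimensions. By Lemma~\ref{L:Cas}, one of them is $H$-reducible. Now use~\eqref{E:five}.
\end{proof}

\subsection{The $\C_9$ case in defining characteristic}
The last step of the next proof is a special case of the results of Seitz~\cite{Seitz}. We include a direct argument.

\begin{lemma}\label{L:def}
If $d\ge4$ and $H\in\C_9$ with $S$ of Lie type in characteristic $p$, then $H$ is visible in $L^4V$.
\end{lemma}

\begin{proof}
Suppose not. Since $V$ is not self-dual, the ambient simply connected algebraic group $\mathbf X$ has type $A_l$, $D_l$ with $l$ odd, or $E_6$, and its graph automorphism dualises simple modules. By Steinberg's theorems \cite[\S5.4]{KL}, $\oV$ is uniquely a tensor product of Frobenius twists of restricted modules. By uniqueness and Schur's Lemma, $H$ preserves this decomposition. Lemma~\ref{L:geo} shows that there is only one non-trivial factor, so we may assume that $\oV$ has restricted highest weight $\lambda$. An automorphism of $S$ that is not inner-diagonal sends $\oV$ to a different twist of $\oV$, or to a twist of its dual. Hence $H$ acts projectively as a subgroup of $\mathbf X$. By Lemma~\ref{L:sq}, $\mathbf X$ is irreducible on $A^2\oV$, and on $\Sigma\oV$ if $p$ is odd.

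If $\lambda$ involved two fundamental weights $\omega_i$ and $\omega_j$, then $2\lambda-\alpha_i$ and $2\lambda-\alpha_j$ would both be maximal weights of $A^2\oV$. So $\lambda=a\omega_i$. For a subdiagram $J$ containing $i$, let $U_J$ be the sum of the weight spaces of $\oV$ with weights in $\lambda-\sum_{j\in J}\mathbb Z\alpha_j$. By Smith's theorem~\cite{Smith}, the Levi subgroup of $J$ is irreducible on $U_J$ and $A^2U_J$, and on $\Sigma U_J$ if $p$ is odd.

If $a\ge2$, then $p$ is odd and $\Sigma U_{\{i\}}$ has a weight of multiplicity $2$. This is impossible for a simple $\SL_2$-module, so $a=1$. Unless $i$ is an end node in type $A_l$, we can choose $J$ of type $D_k$, $k\ge3$ (with $D_3=A_3$), so that $U_J$ is the natural orthogonal module. Its invariant form makes $\Sigma U_J$ reducible for odd $p$, and $A^2U_J$ reducible for $p=2$. Thus $\mathbf X$ acts as $\SL(\oV)$. Remark~\ref{R:SL} now gives $S=\SL(V)$, a contradiction.
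\end{proof}

\subsection{The $\C_9$ case for modules that lift}

\begin{lemma}\label{L:lift}
Let $p>3$, $d\ge7$ and $H\in\C_9$. Suppose that the Brauer character of $S$ on $\oV$ is the reduction of an $H$-invariant ordinary character. Then $H$ is visible in $L^4V$, or $S$ is $6.\Suz$ or $3.J_3$.
\end{lemma}

\begin{proof}
Suppose that $H$ is irreducible on $V_{(3,1)}$ and $V_{(2,1,1)}$. As $d\ge7$, we have $\dim V_{(3,1)}>\dim V_{(2,1,1)}>\dim V_{(2,2)}$. Also $\dim V_{(3,1)}>\dim V_{(4)}$ and $\dim V_{(2,1,1)}>\dim A^4V$. Lemma~\ref{L:Cas}, with $Y=V$, shows that $H$ is absolutely irreducible on $V_{(3)}$, $V_{(2,1)}$ and $A^3V$.

Let $\rho$ be a representation over the valuation ring of $\overline{\mathbb Q}_p$ that affords the given character and reduces to $\oV$. For $h\in H$, choose a matrix intertwining $\rho$ with its conjugate by $h$. Scale it to be integral with non-zero reduction. By Schur's Lemma, this reduction is a scalar multiple of $h$. Hence the normaliser of $\rho(S)$ in $\SL(d,\overline{\mathbb Q}_p)$, a finite group, is irreducible on the Schur modules of degree $3$. Apply Theorem~\ref{T:cube}.
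\end{proof}

\subsection{The $\C_9$ case in large dimension}
We need three facts about non-trivial irreducible modules in cross characteristic $p$; see \cite[\S2]{GMST} and~\cite{HiM2}. A \emph{Weil module} is a non-trivial composition factor of the reduction of a complex Weil representation.
\begin{itemize}
\item[(W1)] For $\Sp(2n,q)$ with $q$ odd and $n\ge2$, a module on which a long root subgroup has at most $(q-1)/2$ non-trivial characters is a Weil module. The Weil modules are self-dual if $q\equiv1\pmod4$.
\item[(W2)] For $\Sp(2n,q)$ with $q=3$, and $\SU(n,q)$ with $q\le3$, all modules other than the Weil modules have dimension at least $q^{2n-O(1)}$.
\item[(W3)] Let $q\le3$ and let $n$ be large. If $p\mid q+1$, then $\SU(n,q)$ has just one Weil module, which is therefore self-dual. Otherwise its complex Weil characters have distinct irreducible reductions.
\end{itemize}

\begin{theorem}\label{T:large}
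There is a constant $d_0$, independent of $p$, such that every $H\in\C_9$ with $d\ge d_0$ is visible in $L^4V$.
\end{theorem}

\begin{proof}
We let $d\to\infty$, and all implied constants are absolute. Since $|S|\ge d^2$, any finite set of groups $S$ may be ignored. By Lemma~\ref{L:def}, we may assume that $S/Z(S)$ is alternating, or that $S$ is a quotient of a universal group of Lie type over $\F_q$, where $q$ is a power of a prime $r\ne p$. For $K\le S$, we apply Corollary~\ref{C:small}(1) to $ZK$, whose index in $H$ is at most $|\Out(S)|\,|S:K|$. The subgroup structure used below can be found in \cite[Chapter 3]{GLS}.

\smallskip\noindent\textsc{Case 1: $S/Z(S)=\mathsf A_n$.}
View $V$ as a module for $2.\mathsf A_n$. Let $K<K_1$ be the preimages of $\mathsf A_{n-2}$ and $(\mathsf S_{n-2}\times\mathsf S_2)\cap\mathsf A_n$. Each element of $K$ is $K_1$-conjugate to its inverse. This is clear if its image has odd order. Otherwise it follows from Schur's result that the class of an even permutation of even order does not split in a double cover of the symmetric group.

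Consequently, if $U$ is a simple $K$-submodule of $\oV$, then $U^*$ is a $K_1$-conjugate of $U$ and also embeds in $\oV$. So $K$ fixes a non-zero vector of $T^2\oV$, and hence one of $T^2V$. This vector generates an $H$-submodule of dimension $y\le2n(n-1)$. We have $y\ge3$, as otherwise $S$ would fix the vector and $V$ would be self-dual. Since $V$ is not the heart of the permutation module, the bounds of James~\cite{J} and Wagner~\cite{Wag} give $d/n\to\infty$. Thus $y^2=o(d^4)$, and Corollary~\ref{C:small}(1) applies to $H$ itself.

\smallskip\noindent\textsc{Case 2: $S$ has one of the types in the following table.}
\[
\begin{array}{c|cccccc}
&A_1&{}^2B_2&{}^2G_2&G_2\ (r=3)&{}^2F_4&F_4\ (r=2)\\\hline
a&3&5&7&14&26&52\\
b&0&0&0&3&5&9\\
e&1&3/2&2&3&11/2&11
\end{array}
\]
Here $|S|=O(q^a)$, the group $S$ has an elementary abelian subgroup of order $q^b$, and $q^e=O(d)$ by~\cite{LS}. A simple submodule of $L^4V$ for this subgroup has dimension at most $2$. It generates an $H$-submodule of dimension $O(q^{a-b}\log q)$. This is $o(d^4)$ because $a-b<4e$, so Lemma~\ref{L:size} applies.

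\smallskip\noindent\textsc{Case 3: $S$ is linear of degree at least $4$, orthogonal of degree at least $7$, or symplectic of degree at least $4$ with $r=2$.}
Let $K$ be the stabiliser of a (singular) point of the natural module. Then $Q=O_r(K)$ is elementary abelian of order $q^k$ with $k\ge3$, and $|S:K|=O(q^k)$. Each $K$-orbit of non-trivial characters of $Q$ is closed under inversion and has size at least $q^{k-1}/4$. Indeed, in the linear case there is one orbit. In the orthogonal case the orbits are unions of level sets, with zero removed, of a non-degenerate quadratic form on $\F_q^k$. In the symplectic case $k=2j+1$, and the orbits of $\Sp(2j,q)$ have sizes $q^{2j}-1$ and $q^j(q^j\pm1)/2$.

Put $U=[V,Q]$, and let $Y$ be the fixed space of $Q$ on $U\otimes U$. If $b_\chi$ is the multiplicity of the character $\chi$ in $\oV$, then $y=\dim Y=\sum_{\chi\ne1}b_\chi^2$. Since $b_\chi\le4d/q^{k-1}$, we have $3\le q^{k-1}/4\le y\le4d^2/q^{k-1}$. Therefore
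\[
|H:ZK|\,y^2=O(d^4q^{2-k}k\log q)=o(d^4).
\]

\smallskip\noindent\textsc{Case 4: the remaining types.}
Let $C$ be a long root subgroup of order $q$, and put $K=N_S(C)$ and $Q=O_r(K)$. Then $Q$ is special of order $q^{1+2m}$ with centre $C$. We have $|S:K|=O(|Q|)$ and $|\Out(S)|=O(\log|Q|)$. Over each non-trivial character $\chi$ of $C$ lies a unique simple $\overline{\F}_pQ$-module, of dimension $q^m$. Let $b_\chi$ be its multiplicity in $\oV$. The group $K$ is transitive on these characters, except that it has two orbits of equal size when $S$ is symplectic. Hence $b_\chi\le2d/((q-1)q^m)$.

Put $U=[V,C]\ne0$, and again let $Y$ be the fixed space of $Q$ on $U\otimes U$. As $\sum b_\chi\le d/q^m$,
\[
y=\dim Y=\sum_{\chi\ne1}b_\chi b_{\chi^{-1}}\le4d^2/|Q|.
\]
Thus $|H:ZK|\,y^2=o(d^4)$, and we are done if $y\ge3$.

Suppose that $y\le2$. If some $b_\chi$ vanishes, then $S$ is symplectic and $\oV$ is a Weil module by (W1). Otherwise $q\le3$ and every $b_\chi$ is $1$. Then $S$ is unitary or symplectic of large rank, and $\dim U\le2q^m$. Since $O(m)$ conjugates of $C$ generate $S$ (see~\cite{GS}), we get $d=O(mq^m)$, and $\oV$ is a Weil module by (W2).

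If $S$ is unitary, then $p\nmid q+1$ by (W3), so $p>3$. Moreover, $\oV$ is the reduction of a unique complex Weil character, which must be $H$-invariant. Lemma~\ref{L:lift} applies.

There remain the Weil modules of $\Sp(2n,q)$ with $n\ge2$ and $q\equiv3\pmod4$. We use the submodule attached to an isotropic vector, a construction studied in characteristic zero in~\cite{MG}. The full Weil representation is realised on the space $W$ of functions $\F_q^n\to\overline{\F}_p$, and is defined over the field generated by the $r$th roots of unity. It permutes the Heisenberg operators $\rho(w)$, $w\in\F_q^{2n}$, by the natural action on $w$. If $\varepsilon$ denotes $f(x)\mapsto f(-x)$, then $\oV\cong W(1+\delta\varepsilon)$ for some sign $\delta$ and a suitable additive character of $\F_q$.

Choose $0\ne u\in\F_q^3$ with $\sum u_i^2=0$. No $u_i$ is zero, since $-1$ is a non-square. The common fixed space $W_u\le T^3W$ of the operators $\rho(u_1w)\otimes\rho(u_2w)\otimes\rho(u_3w)$ is $\Sp(2n,q)$-invariant. It consists of the functions of $(x_1,x_2,x_3)$ that are supported on $\sum u_ix_i=0$ and invariant under the translations $x_i\mapsto x_i+u_is$, $s\in\F_q^n$. So $\dim W_u=q^n$.

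Take $x$ with $\sum u_ix_i=0$ and $x_1,x_2$ independent, and let $f\in W_u$ be the indicator function of its translation orbit. The relation among the $x_i$ is unique up to scalars, so the only triples $(\pm x_1,\pm x_2,\pm x_3)$ satisfying it are $\pm x$. Further, $-x$ is not in the orbit, because $x_1$ and $x_2$ are independent. Hence $f(1+\delta\varepsilon)^{\otimes3}$ takes the value $1$ at $x$, and $W_u$ has non-zero image in $T^3\oV$.

The Galois conjugates and $H$-translates of this image span an $H$-submodule defined over $\F_p$. Its dimension is at most $r\,|\Out(S)|\,q^n\le2q^{n+1}$. This is $O(d^{3/2})$, since $q^2\le q^n\le2d+1$. Corollary~\ref{C:small}(2) completes the proof.
\end{proof}

\subsection{Some individual $\C_9$ cases}
The numerical data here are from~\cite{Atlas}.

\begin{lemma}\label{L:spor}
Let $H\in\C_9$ and $p>3$.
\begin{enumerate}
\item If $S=6.\Suz$ and $d=12$, then $c(H)\le5$.
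\item If $S=\mathbb M$ and $d\ge196882$, then $c(H)\le6$.
\item If $p=5$ and $d\le8$, then $c(H)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $p\equiv1\pmod3$, so $p\ge7$. Outer automorphisms invert $Z(S)$, so $H=ZS$. The subgroup $K=Z\cdot2.G_2(4)$ has index $1782$. It preserves a non-degenerate alternating form up to scalars, as the $12$-dimensional module of $2.G_2(4)$ is symplectic~\cite{HiM1}. Thus $K$ acts by a character $\mu$ on a line spanned by some $t\in A^2V$ of full rank.

The square of $t$ lies in $V_{(2,2)}\oplus A^4V$. Both of its components are non-zero, since $t\otimes t$ is not alternating and $t\wedge t\ne0$. So each $X\in\{V_{(2,2)},A^4V\}$ contains a $K$-invariant line $\langle x\rangle$ affording $\mu^2$. For a non-zero $\GL(V)$-map $\pi$ defined on $X\otimes V$, the set $\{x'\in X:\pi(x'\otimes V)=0\}$ is a proper $\GL(V)$-submodule, hence zero. Therefore $V\otimes\mu^2$ has a non-zero $K$-map to each of $V_{(3,2)}$, $V_{(2,2,1)}$ and $V_{(2,1,1,1)}$.

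These summands of $L^5V$ have dimensions $12012$, $8580$ and $5148$. If all were $H$-irreducible, their direct sum would be a quotient of the module induced from $V\otimes\mu^2$, by Frobenius reciprocity. This is impossible, as $25740>12\cdot1782$.

(2) Here $H=Z\times\mathbb M$. The Monster has $194$ classes, so a simple $\F_pH$-module has $e\le194$ absolutely simple constituents. They are distinct and have a common dimension $k$, with $ek^2\le|\mathbb M|$. Thus $ek\le(194|\mathbb M|)^{1/2}<10^{29}$. But $\dim V_{(4,1,1)}=d(d^2-1)(d^2-4)(d+3)/72>10^{29}$. Now use~\eqref{E:five}.

(3) By \cite[Chapter 8]{BHR}, the cases not covered by Lemma~\ref{L:def} have $S/Z(S)$ equal to $L_2(11)$ with $d=5,6$, to $U_3(3)$ with $d=7$, or to $L_3(4)$ with $d=8$. Respectively, $|H:ZS|\le2,2,4$, and the largest character degree of $S/Z(S)$ is $12,32,64$. Since $\F_{25}$ splits these simple groups, a simple $\F_5[H/Z]$-module has dimension at most $48,128,512$. Now $Z$ acts trivially on $V_{(3,1)}$, whose dimension is at least $105,378,630$. So $H$ is visible in $L^4V$.
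\end{proof}

\section{Proofs of the main theorems}\label{S6}

Table~\ref{Tab} collects the bounds for $p>3$. Its first row is due to~\cite{BGMN}.

\begin{table}[ht]
\caption{The least class $c(H)$ for extremal $H$ and $p>3$.}\label{Tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}\hline
$H$&conditions&$c(H)$\\\hline
$\C_1$--$\C_4$, $\C_7$, $\C_8$&&$\le4$\\\hline
$\C_6$, $d\ge3$&$r$ odd&$\le4$\\
&$r=2$&$\le5$\\
&$r=2$, $p>d+1$&$5$\\\hline
$\C_9$, $d\ge3$&$d\ge d_0$&$\le4$\\
&$p\ge11$&$\le5$\\
&$p=5,7$&$\le6$\\\hline
$H/Z\cong\mathsf S_4$&$d=2$, $p\ge7$&$6$\\
$H/Z\cong\mathsf A_5$&$d=2$&$8$\\\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $H$ be a maximal subgroup not containing $\SL(V)$. We show that, outside finitely many pairs $(d,p)$, it is visible in some $L^nV$ with $2\le n\le4$. For $p>3$ the theorem then follows from Lemma~\ref{L:red}(1) and~\eqref{E:order}. For $p\le3$ it follows from Lemma~\ref{L:red}(2), since $\sum_{k\le4}(5-k)d^k/k\le d^4/2$ when $d\ge5$.

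Maximality gives $H\,\SL(V)=\GL(V)$, so $\det H=\F_p^\times$. This excludes the $\C_6$ groups with $r=2$. For these, $4$ divides both $d$ and $p-1$, so $H/Z$ would have a cyclic quotient of order $4$, whereas its abelianisation has order at most $2$. The other groups outside $\C_9$ are covered by \cite[\S5]{BGMN} and Lemmas~\ref{L:geo} and~\ref{L:C6}, unless $d=3$ and $p\le3$.

Let $H\in\C_9$. By Theorem~\ref{T:large} we may assume that $d<d_0$. By Lemma~\ref{L:def} we may assume that $S$ is not of Lie type in characteristic $p$, as there are no such examples with $d=3$. The degree bounds of~\cite{J,LS,Wag} now leave finitely many groups $S$, independently of $p$. Discarding finitely many pairs $(d,p)$, we may suppose that $p>3$ and $p\nmid|S|$.

If a prime $\ell$ divides $|Z(S)|$, then it divides $d$ and $p-1$, and $\det(ZS)$ consists of $\ell$th powers. Since $\det H=\F_p^\times$, it follows that
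\begin{equation}\label{E:det}
\text{every prime divisor of }|Z(S)|\text{ divides }|H:ZS|.
\end{equation}
This excludes $6.\Suz$ and $3.J_3$, so Lemma~\ref{L:lift} settles $d\ge7$. For $d\le6$, the tables of \cite[Chapter 8]{BHR} give three possibilities:
\begin{itemize}
\item $d\in\{3,6\}$, $3$ divides $|Z(S)|$, and $|H:ZS|$ is a power of $2$;
\item $d=4$, $|Z(S)|=2$, and $H=ZS$;
\item $(d,S/Z(S))$ is $(3,L_2(7))$, $(5,L_2(11))$, $(5,U_4(2))$ or $(6,L_2(11))$, and $|Z(S)|\le2$.
\end{itemize}
The first two contradict~\eqref{E:det}. In the third, the characters of $S/Z(S)$ have at most quadratic fields of values, and $|H:ZS|\le2$. So if $V_{(3,1)}$ were $H$-irreducible, its dimension would divide $4|S|$. That dimension is $15$, $105$, $105$ or $210$, respectively, and in each case it has an odd prime factor not dividing $|S|$. Thus $H$ is visible in $L^4V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
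By~\eqref{E:order}, it suffices to bound $c(H)$.

\smallskip\noindent\textsc{Case: $p=5$ and $3\le d\le8$.}
Here $c(H)\le5$, by \cite[\S5]{BGMN} and Lemmas~\ref{L:C6} and~\ref{L:spor}(3).

\smallskip\noindent\textsc{Case: $p\ge7$ and $d\ge3$, or $p=5$ and $d\ge9$.}
If $p\ge7$, we may assume that $H$ is irreducible on $V_{(4,1)}\le L^5V$, as otherwise $c(H)\le5$. If $p=5$, then by~\eqref{E:five} we may assume that $H$ is irreducible on $V_{(4,1,1)}$. In the respective cases,
\[
\frac{\dim V_{(4,1)}}{\dim V_{(5)}}=\frac{4(d-1)}{d+4}>1,\qquad
\frac{\dim V_{(4,1,1)}}{\dim V_{(5,1)}}=\frac{2(d-2)}{d+4}>1.
\]
Apply Lemma~\ref{L:Cas} to $V_{(4)}\otimes V=V_{(5)}\oplus V_{(4,1)}$ or to~\eqref{E:six}. It shows that $H$ is absolutely irreducible on $V_{(4)}$.

Let $L\trianglelefteq H$ be given by Theorem~\ref{T:sym}. The linear and unitary groups are excluded by Remark~\ref{R:SL}. The group $3.\mathsf A_7$ is excluded because $\F_5^\times$ has no element of order $3$. If $L$ is symplectic, $2.J_2$ or $2.G_2(4)$, then it preserves an alternating form on $V$, unique up to scalars. In that case $H$ preserves a hyperplane of $L^2V$, and $c(H)\le2$. The groups $6.\Suz$ and $\mathbb M$ are covered by Lemma~\ref{L:spor}, and $\mathbb M$ arises only for $p\le7$.

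\smallskip\noindent\textsc{Case: $d=2$.}
By Dickson's list of the subgroups of $\mathrm{PGL}(2,p)$, either $H\in\C_1\cup\C_2\cup\C_3$, or $H/Z\cong\mathsf S_4$, or $H/Z\cong\mathsf A_5$ with $p\equiv\pm1\pmod{10}$. In the first case $c(H)\le4$ by \cite[\S5]{BGMN}. In the other two, put $n=6$ and $n=8$, respectively. Our hypothesis gives $n<p$.

The $H/Z$-module $V_{(n-1,1)}\otimes\det^{-n/2}$ has dimension $n-1$. It is reducible, because $\mathsf S_4$ has no simple $\F_p$-module of dimension $5$ and $\mathsf A_5$ has none of dimension $7$. So $c(H)\le n$. For $2\le k<n$, the module $L^kV$ is a sum of modules $V_{(j)}\otimes\det^{(k-j)/2}$ with $j\le n-3$. The binary octahedral group is absolutely irreducible on $V_{(j)}$ for $j\le3$, and the binary icosahedral group is for $j\le5$. Different $j$ give different dimensions, so every $H$-submodule of $L^kV$ is $\GL(V)$-invariant. Lemma~\ref{L:low} gives $c(H)=n$. In particular, the bound $8$ is attained.

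\smallskip\noindent\textsc{Sharpness of the bound $5$.}
Let $d=2^m\ge4$, and take a prime $p>d+1$ with $p\equiv1\pmod4$. The normaliser of $4\circ2^{1+2m}$ in $\GL(d,p)$ has order prime to $p$. Modulo scalars, it is the reduction of the complex Clifford group. That group is irreducible on all Schur modules of degree at most $3$, and on those labelled $(3,1)$ and $(2,1,1)$; see Zhu, Kueng, Grassl and Gross~\cite{ZKGG}. An extremal subgroup $H$ containing the normaliser is therefore irreducible on $L^2V$, on $L^3V$, and on the two summands of $L^4V$. These summands have different dimensions, so $c(H)>4$ by Lemma~\ref{L:low}.
\end{proof}

\begin{remark}\label{R:two}
If $p\ge11$ and $p\equiv\pm3\pmod8$, then $\mathsf S_4$ is maximal in $\mathrm{PGL}(2,p)$. Its preimage is a maximal subgroup of $\GL(2,p)$ with $c(H)=6$. Thus Theorem~\ref{T1} needs the hypothesis $d\ge3$. For $p=5$, this preimage is still visible in $L^6V$, so Lemma~\ref{L:red}(2) induces it on a group of lower $5$-length $6$.
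\end{remark}

\begin{remark}
The condition $\SL(d,p)\not\le H$ is also needed. Let $p>3$, and let $H$ consist of the matrices of square determinant. For $k<p$, the Schur modules of degree $k$ are absolutely irreducible and pairwise non-isomorphic for $\SL(V)$. Lemma~\ref{L:low} therefore gives $c(H)>(p-1)/2$.
\end{remark}

\section{Some remaining questions}\label{S7}

Is there any exception to Theorem~\ref{T1} with $p>3$? Can the bound $6$ in Theorem~\ref{T2} be replaced by $5$? For $p=7$, the only obstacle in our proof is the possibility of a small module for the Monster that is not self-dual. Finally, can the preimage of $\mathsf S_4$ in $\GL(2,5)$ be induced on a group of exponent $5$?

\end{document}
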